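\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{obs}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Cm}{|\mathcal{C}_{\max}|}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}

\title{Sharp tail estimates for the largest component in critical inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, on the logarithmic scale, the probability that the largest component of the critical Norros-Reittu random graph is $A$ times larger, or $A$ times smaller, than its typical size, for $A=A(n)$ in the whole moderate deviation range. For weights with finite third moment we find the exact constants in both tails. For power-law weights with exponent $\tau\in(3,4)$ we find the exact constant in the upper tail, and we show that the lower tail changes its form when $\tau-2$ crosses the golden ratio. Only polynomial upper bounds were previously available for the lower tail in this model.
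\end{abstract}

\section{Introduction}
Inhomogeneous random graphs model networks whose nodes differ in their tendency to form connections. Their phase transition was described in great generality by Bollob\'as, Janson and Riordan \cite{BJR}. A basic example is the model of Norros and Reittu \cite{NR}, in which each vertex carries a weight.

At criticality, the size of the largest component $\CC_{\max}$ depends on the tail of the weights. Van der Hofstad \cite{H} showed that it has order $n^{2/3}$ if the power-law exponent $\tau$ exceeds $4$, and order $n^{(\tau-2)/(\tau-1)}$ if $\tau\in(3,4)$. The scaling limits were identified in \cite{BHL1,BHL2,Tur}, extending the work of Aldous \cite{Ald}. It is then natural to ask how unlikely it is for $\Cm$ to miss its typical order by a large factor $A$.

For the Erd\H{o}s-R\'enyi graph, Pittel \cite{Pit} found precise asymptotics for both tails of the limiting law. Their logarithms have order $A^3$ (upper tail) and $A^{3/2}$ (lower tail). For finite $n$, the upper tail was studied in \cite{Puh,NP,Rob,DR}. De Ambroggio \cite{D} bounded the lower tail by $e^{-cA^{3/2}}$, and conjectured this bound for other critical models with scale $n^{2/3}$.

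For the Norros-Reittu model, De Ambroggio and Pachon \cite{DP} used martingales to prove exponential bounds for the upper tail when the weights are exactly Pareto. Safsafi \cite{Saf} obtained exponential bounds under a third moment condition, in the critical and barely supercritical regimes. Bhamidi, Budhiraja and Ray \cite{BBR} recently found the exact upper tail rate for the total weight of a component, when no single vertex is influential. For $\tau\in(3,4)$, van der Hofstad, Kliem and van Leeuwaarden \cite{HKL} computed the upper tail of the scaling limit. For the lower tail we know of nothing better than the bound $O(1/A)$ of \cite{H}.

In this paper we give matching upper and lower bounds for the logarithms of both tails, with $A$ allowed to grow with $n$. The main new phenomenon concerns small maximal components when $\tau\in(3,4)$. The probability of this event is $\exp(-A^{\chi+o(1)})$ for moderately large $A$, where
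\[
\chi=\max\Big\{\frac{\tau-1}{\tau-2},\ \frac1{\tau-3}\Big\}.
\]
The two expressions agree at $\tau_*=(5+\sqrt5)/2$. Above $\tau_*$ the cost is shared among many vertices, whereas below $\tau_*$ it is paid by the few heaviest ones.\\

\textbf{\textit{Structure of the paper.}} Section 2 defines the model and recalls the known bounds, and Section 3 contains the results. Section 4 describes the exploration of clusters by means of a queue. The proofs are in Section 5.\\

\textbf{\textit{Notation.}} Let $[n]=\{1,\dots,n\}$. We write $a_n\sim b_n$ if $a_n/b_n\to1$, $a_n\ll b_n$ if $a_n/b_n\to0$, and $a_n\asymp b_n$ if $a_n/b_n$ is bounded away from $0$ and $\infty$. Minimum and maximum are denoted by $\wedge$ and $\vee$. The cluster of vertex $i$ is $\CC(i)$, and $|\cdot|$ always counts vertices. Positive constants $c,C$ may change from line to line. They may depend on the weight distribution and on parameters already fixed, but not on $n$ or $A$. Throughout, $n$ is large.

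\section{The model of Norros and Reittu}
Let $W\ge0$ have distribution function $F$. Put $q(u)=\inf\{s:1-F(s)\le u\}$ for $u\in(0,1)$, and $q(1)=0$. As in \cite{H,DP}, define
\[
w_j=q(j/n),\qquad l_n=\sum_{j\in[n]}w_j,\qquad x_j=w_j/l_n .
\]
The graph $G=NR_n(\mathbf w)$ has vertex set $[n]$, and its edges $ij$ are present independently with probabilities $1-e^{-w_iw_j/l_n}$. We always assume criticality, that is,
\[
\E(W^2)=\E(W)=:\mu\in(0,\infty),
\]
together with one of the following conditions.
\begin{itemize}
\item[(H1)] $\E(W^3)<\infty$. We then set $\alpha=2$ and $\kappa=\E(W^3)/(2\mu)$.
\item[(H2)] $x^{\tau-1}(1-F(x))\to c_F\in(0,\infty)$ as $x\to\infty$, with $\tau\in(3,4)$. We then set $\alpha=\tau-2$ and $\kappa=(\alpha+1)c_F\Gamma(-\alpha)/\mu$.
\end{itemize}
In both cases the typical order of $\Cm$ is $n^\rho$, where $\rho=\alpha/(\alpha+1)$.

Suppose that (H2) holds, or that $1-F(x)\le c_Fx^{-(\tau-1)}$ with $\tau>4$ (which implies (H1)). By \cite{H}, the events $\{\Cm>An^\rho\}$ and $\{\Cm<n^\rho/A\}$ have probability $O(1/A)$. If $F$ is exactly Pareto, Theorem 3.3 of \cite{DP} improves the first of these bounds to
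\begin{equation}\label{old}
\Prob(\Cm>An^\rho)\le
\begin{cases}
\frac CA e^{-cA^2(A-4)} & \text{if }\tau>4,\ A_0\le A=O\big(n^{\frac{(\tau-4)\wedge1}{3(\tau-1)}}\big),\\[2pt]
\frac CA e^{-cA} & \text{if }3<\tau<4,\ A_0\le A=O\big(n^{\frac{5-\tau}{3(\tau-1)}}\big).
\end{cases}
\end{equation}

\section{Results}
We begin with large components. For $\vartheta,y\ge0$ let
\[
g_\vartheta(y)=\log\big(1+(1-e^{-y})(e^{\vartheta y}-1)\big)-\vartheta y^2 .
\]
\begin{thm}\label{large}
Assume (H1) or (H2), and let $1\ll A\ll n^{1/(\alpha+1)}$. Then
\[
-\log\Prob(\Cm>An^\rho)\sim I A^{\alpha+1},
\]
where the constant $I\in(0,\infty)$ is given by
\[
I=\frac{\E(W^3)}{8\mu^3}\ \text{ under (H1)},\qquad
I=-\frac{(\tau-1)c_F}{\mu^{\tau-1}}\min_{\vartheta\ge0}\int_0^\infty \frac{g_\vartheta(y)}{y^{\tau}}\,dy\ \text{ under (H2)}.
\]
\end{thm}

The next two theorems concern small maximal components. Let $z_0\approx0.854$ be the positive root of $\sum_{m\ge1}z^m/(m!(2m-1))=1$, and let
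\[
J=\frac{2e^{z_0}}{3\sqrt{2\pi}}\approx0.625 .
\]
\begin{thm}\label{small1}
Assume (H1), and let $1\ll A\ll n^{2/3}$. Then
\[
-\log\Prob(\Cm<n^{2/3}/A)\sim J\sqrt{\frac{\mu^3}{\E(W^3)}}\;A^{3/2}.
\]
\end{thm}

Let $\varphi=(1+\sqrt5)/2$ and $\tau_*=2+\varphi$, and let $\zeta$ be the Riemann zeta function. Put
\[
\gamma=\frac{\alpha}{\alpha^2-1},\qquad K_0=\frac{\alpha-1}{\alpha}(\alpha\kappa)^{-1/(\alpha-1)},\qquad K=K_0c_F^{\gamma}.
\]
Note that $\gamma>1$ exactly when $\tau<\tau_*$.
\begin{thm}\label{small2}
Assume (H2), let $1\ll A\ll n^\rho$, and write $k=n^\rho/A$.
\begin{itemize}
\item[(a)] If $\tau_*<\tau<4$, then $-\log\Prob(\Cm<k)\asymp A^{(\tau-1)/(\tau-2)}$.
\item[(b)] If $\tau=\tau_*$, then $-\log\Prob(\Cm<k)\sim KA^{\varphi}\log(A^{\varphi}\wedge k)$.
\item[(c)] If $3<\tau<\tau_*$ and $k\gg n^{1/(\tau-1)}$, then
\[
-\log\Prob(\Cm<k)\sim K\zeta(\gamma)A^{1/(\tau-3)} .
\]
If instead $k=O(n^{1/(\tau-1)})$, then $-\log\Prob(\Cm<k)\asymp nk^{-(\tau-2)}$.
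\end{itemize}
\end{thm}

These theorems yield bounds with no restriction on $A$.
\begin{cor}\label{unif}
Assume (H1) or (H2). There are $c,C,n_0$ such that, for all $n\ge n_0$ and all $A\ge1$,
\[
\Prob(\Cm>An^\rho)\le Ce^{-cA^{\alpha+1}},\qquad \Prob(\Cm<n^\rho/A)\le Ce^{-cA^{(\alpha+1)/\alpha}}.
\]
\end{cor}

\begin{obs}
Compared with \eqref{old}, Theorem \ref{large} does not need the Pareto assumption, as was anticipated in \cite{DP}. It covers every size between $n^\rho$ and $n$, raises the power of $A$ from $1$ to $\tau-1$ when $\tau\in(3,4)$, and is sharp.

The constants $I$ have appeared before. Under (H1), the rate is that of \cite[Theorem 1.3]{BBR}. That result is uniform over weight sequences and measures components by weight. In our notation it requires $A\ll n^{1/3}/w_1$ and, for the upper bound, $A^3\ge c\log n$. Under (H2), the variational problem is the one found in \cite{AHKL,HKL} for the scaling limit, where $n\to\infty$ is taken before $A\to\infty$.
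\end{obs}

\begin{obs}
Theorem \ref{small1} confirms the conjecture of \cite{D} for this model and adds the exact constant. For constant weights it is a logarithmic version of Pittel's estimate \cite{Pit} in which $A$ may grow with $n$. We know of no earlier counterpart of Theorem \ref{small2}, even for the scaling limit. The proof explains the golden ratio. With $N=A^{(\tau-1)/(\tau-2)}$, keeping the cluster of the $i$-th heaviest vertex small costs about $K(N/i)^\gamma$ for $i\ll N$, and the series $\sum_i i^{-\gamma}$ converges exactly when $\alpha^2<\alpha+1$.
\end{obs}

\begin{obs}
In part (a) of Theorem \ref{small2}, and in the last statement of part (c), we determine the order but not the constant. All our asymptotics are logarithmic, so they do not recover the prefactors obtained in \cite{Pit,HKL} for the limiting laws.
\end{obs}

\section{Clusters exploration by means of a queue}
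We use the representation of rank-1 graphs by exponential clocks, which goes back to Sellke \cite{Sel} and Aldous \cite{Ald}. See Limic \cite{Lim} and Broutin, Duquesne and Wang \cite{BDW} for versions close to the one below. For $U\subset[n]$, let $G[U]$ be the induced subgraph and let $\CC_U(i)$ be the cluster of $i$ in $G[U\cup\{i\}]$. Put $w(U)=\sum_{j\in U}w_j$ and $x(U)=w(U)/l_n$.

Let $\mathcal N_j$, $j\in[n]$, be independent Poisson processes with rates $x_j$, and let $E_j$ be the first point of $\mathcal N_j$. Fix a set $U$, called the \emph{pool}. Each $j\in U$ joins a single-server queue at time $E_j$ and needs $w_j$ units of service. Set
\[
V_t=\{j\in U:E_j\le t\},\qquad Y_t=w(V_t)-t .
\]
We use two procedures.
\begin{itemize}
\item In the \emph{rooted} exploration, a set $R$ disjoint from $U$ is in the queue at time $0$. We stop when the queue empties, at time $T=\inf\{t\ge0:w(R)+Y_t\le0\}$.
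\item In the \emph{free} exploration, the queue starts empty and runs forever. Its workload at time $t$ is $Q_t=\sup_{s\le t}(Y_t-Y_s)\ge Y_t$.
\end{itemize}

\begin{prop}\label{queue}
\begin{itemize}
\item[(i)] In the rooted exploration, $R\cup V_T$ is distributed as the set of vertices connected to $R$ in $G[R\cup U]$.
\item[(ii)] Suppose that distinct roots $i_1,i_2,\ldots\notin U$ are inserted one after another, each when the queue empties. Then the sets served are jointly distributed as $D_1=\CC_U(i_1)$, $D_2=\CC_{U\setminus D_1}(i_2)$, and so on.
\item[(iii)] In the free exploration, the sets served in the busy periods are jointly distributed as the clusters of $G[U]$, apart from isolated vertices of weight zero.
\end{itemize}
\end{prop}
A proof is given in the appendix. By lack of memory, at any stopping time the vertices that have not yet arrived form a new pool with fresh clocks.

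The increments of $Y$ are bounded above by those of the L\'evy process
\[
X_t=\sum_{j\in U}w_j\mathcal N_j(t)-t,
\]
whose jump rate is $x(U)\le1$. We have $\E(e^{\theta X_t})=e^{t\psi_U(\theta)}$, where
\begin{equation}\label{psi}
\psi_U(\theta)=\sum_{j\in U}x_j(e^{\theta w_j}-1)-\theta\le-\theta\Big(1-\sum_{j\in U}x_jw_j\Big)+\theta^2\sum_{j\in U}x_jw_j^2
\end{equation}
and the inequality holds if $0\le\theta\max_{j\in U}w_j\le1$. If $|\CC_U(i)|>k$ for an integer $k$, then either $T>k/2$ or at least $k$ vertices arrive by time $k/2$. Hence, for every $\theta\ge0$,
\begin{equation}\label{sub}
\Prob(|\CC_U(i)|>k)\le\exp\{\theta w_i+k\psi_U(\theta)/2\}+e^{-ck}.
\end{equation}

Finally, treating every point of every $\mathcal N_j$ as a new customer gives the branching process bound of \cite{NR}. Namely, $|\CC(i)|$ is stochastically dominated by $1+\Sigma_{w_i}$. Here $\Sigma_w\le\infty$ is the total size of a Galton-Watson forest with Poisson$(w)$ ancestors, whose offspring law is Poisson$(w_j)$ with probability $x_j$.

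\section{Proofs}
\subsection{Preliminaries}
We use Harris' inequality \cite{Har}: decreasing events in a product space are positively correlated. We also use Chernoff's bounds. If $Z$ is a sum of independent $[0,a]$-valued variables, then $\Prob(Z\ge z)\le e^{(2\E Z-z)/a}$. Moreover, for fixed $\eps>0$ and any $m\ge\E Z$, we have $\Prob(|Z-\E Z|\ge\eps m)\le2e^{-cm/a}$.

The three lemmas below are proved in Subsection \ref{aux}. Call a continuous function $g$ on $[0,\infty)$ \emph{regular} if $|g(y)|\le C(y^2\wedge y^3)$ and $g(y)/y^3$ converges as $y\downarrow0$. For such $g$ put
\[
\mathcal L(g)=\E(W^3)\lim_{y\downarrow0}\frac{g(y)}{y^3}\ \text{ under (H1)},\qquad
\mathcal L(g)=(\alpha+1)c_F\int_0^\infty\frac{g(y)}{y^{\alpha+2}}\,dy\ \text{ under (H2)}.
\]
Define also $\nu_n=\sum_jx_jw_j$ and $\Phi_U(\theta)=\sum_{j\in U}x_j(1-e^{-\theta w_j})$.

\begin{lem}\label{weights}
\begin{itemize}
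\item[(i)] We have $w_j\le C(n/j)^{1/(\alpha+1)}$, $l_n\sim\mu n$ and $|\nu_n-1|\le Cn^{-(\alpha-1)/(\alpha+1)}$. Under (H2), $w_j\sim(c_Fn/j)^{1/(\alpha+1)}$ as $j/n\to0$.
\item[(ii)] For all $\theta>0$, $\sum_j(\theta w_j)^2\wedge(\theta w_j)^3\le Cn\theta^{\alpha+1}$.
\item[(iii)] If $\theta\to0$ and $n\theta^{\alpha+1}\to\infty$, then for every regular $g$
\[
\sum_jg(\theta w_j)=(\mathcal L(g)+o(1))\,n\theta^{\alpha+1},\qquad\text{and}\qquad\theta-\Phi_{[n]}(\theta)\sim\kappa\theta^\alpha .
\]
\item[(iv)] Under (H1), $\sum_jw_j^3\sim n\E(W^3)$ and $\sum_{j:w_j>y}w_j^3\le n\E(W^3\ind{W>y})$. Moreover, $\sum_{j\in B}w_j^3=o(n)$ whenever $|B|=o(n)$.
\end{itemize}
\end{lem}

In the proofs of Theorems \ref{small1} and \ref{small2} we let $k$ be the largest integer below $n^\rho/A$, and we estimate $\Prob(\Cm\le k)$. We write
\begin{equation}\label{bN}
b=k^{1/\alpha},\qquad N=nb^{-(\alpha+1)}\sim A^{(\alpha+1)/\alpha},
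\end{equation}
so that $k\to\infty$ and $N\to\infty$. The cost of a vertex of weight $w$ will be
\[
f(w)=\max_{\theta\ge0}\,(\theta w-\kappa k\theta^\alpha)=K_0(w/b)^{\alpha/(\alpha-1)} .
\]
\begin{lem}\label{hub}
In the setting of \eqref{bN}, let $\eta>0$ and let $L$ be a sufficiently large constant. Then, for all large $n$ and all $i\in[n]$,
\[
-\log\Prob(|\CC(i)|\le k)\le
\begin{cases}
C&\text{if }w_i<Lb,\\
(1+\eta)f(w_i)&\text{if }Lb\le w_i\le k/L,\\
w_i&\text{if }w_i>k/L .
\end{cases}
\]
\end{lem}

The last lemma concerns a standard Brownian motion $B$. For $\beta\ge0$ let $\Pi_\beta(dx)=(2\pi x^3)^{-1/2}e^{-\beta^2x/2}dx$, and define $\Lambda(\beta)>0$ by
\begin{equation}\label{Lam}
\int_0^1(e^{\Lambda(\beta)x}-1)\,\Pi_\beta(dx)=\Pi_\beta((1,\infty)).
\end{equation}
For $\beta<0$ put $\Lambda(\beta)=\Lambda(0)$.
\begin{lem}\label{BM}
The function $\Lambda$ is continuous and non-increasing, and $\int_0^\infty\Lambda(\beta)\,d\beta=J$. For $\beta\ge0$ and $L>0$, let $\mathcal G$ be the event that every excursion of $B_s-\beta s$ above its running minimum which starts in $[0,L]$ is shorter than $1$. Then
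\[
e^{-(L+1)\Lambda(\beta)}\le\Prob(\mathcal G)\le e^{-L\Lambda(\beta)} .
\]
\end{lem}

\subsection{Proof of Theorem \ref{large} -- the probability of large maximal components}
In this subsection $k=\lfloor An^\rho\rfloor$. Let
\[
p_\vartheta(y)=\frac{(1-e^{-y})e^{\vartheta y}}{1+(1-e^{-y})(e^{\vartheta y}-1)},\qquad\text{so that}\qquad\partial_\vartheta g_\vartheta(y)=yp_\vartheta(y)-y^2 .
\]
Both $g_\vartheta$ and $\partial_\vartheta g_\vartheta$ are regular, locally uniformly in $\vartheta$, and $g_\vartheta(y)/y^3\to\vartheta(\vartheta-1)/2$ as $y\downarrow0$. Put $\Xi(\vartheta)=\mathcal L(g_\vartheta)$. Then $\Xi(0)=0$, and $\Xi'(\vartheta)=\mathcal L(\partial_\vartheta g_\vartheta)$ is continuous, strictly increasing and negative at $0$. It tends to $+\infty$; under (H2) this follows by monotone convergence, since $\partial_\vartheta g_\vartheta(y)\uparrow y-y^2$. So $\Xi$ has a unique minimiser $\vartheta^*>0$, and in both cases
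\[
I=-\Xi(\vartheta^*)/\mu^{\alpha+1}>0 .
\]

Take the pool $[n]$ and a time $t\asymp k$. Write $\delta=t/l_n$, $y_j=\delta w_j$ and $Z_j=1+(1-e^{-y_j})(e^{\vartheta y_j}-1)$. Then $\delta\to0$ and $n\delta^{\alpha+1}\to\infty$, so $|\nu_n-1|\ll\delta^{\alpha-1}$. By Lemma \ref{weights},
\begin{equation}\label{mgf}
\log\E(e^{\vartheta\delta Y_t})=\sum_jg_\vartheta(y_j)+\vartheta\delta^2l_n(\nu_n-1)=(\Xi(\vartheta)+o(1))\,n\delta^{\alpha+1}.
\end{equation}
Fix $\eta\in(0,1/2)$.

\subsubsection{The upper bound}
We avoid a union bound over vertices by using a random set of roots, in the spirit of the ghost field of percolation theory \cite{AB}. Let $R$ contain each vertex independently with probability $1/k$. If $\Cm>k$, then $R$ meets $\CC_{\max}$ with conditional probability at least $1/2$.

Let $t=(1-\eta)k$ and $V'=R\cup\{j:E_j\le t\}$. In the exploration rooted at $R$, either $T>t$, in which case $w(V')>t$, or all the vertices served lie in $V'$. Thus Proposition \ref{queue}(i) gives
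\[
\tfrac12\Prob(\Cm>k)\le\Prob(w(V')>t)+\Prob(|V'|>k).
\]
Since $\E|V'|\le n/k+t\le(1-\eta/2)k$, the last term is at most $2e^{-ck}$. This is negligible, because $k\gg A^{\alpha+1}$. For the other term take $\vartheta=\vartheta^*$ and note that
\[
\E\big(e^{\vartheta y_j\ind{j\in V'}}\big)=Z_j+k^{-1}e^{-y_j}(e^{\vartheta y_j}-1)\le Z_j(1+Cy_j/k).
\]
The inequality is clear for $y_j\le1$, and for $y_j>1$ it follows from $Z_j\ge(1-e^{-1})(e^{\vartheta y_j}-1)$. As $\sum_jy_j=t\le k$, Markov's inequality and \eqref{mgf} yield
\[
\Prob(w(V')>t)\le C\,\E(e^{\vartheta\delta Y_t})=\exp\{-(I+o(1))(1-\eta)^{\alpha+1}A^{\alpha+1}\}.
\]
Letting $\eta\to0$ gives the upper bound.

\subsubsection{The lower bound}
Let $t=k/(1-2\eta)$ and $\vartheta>\vartheta^*$. As in \cite{AHKL}, we consider the tilted measure $\widetilde\Prob$ with density proportional to $e^{\vartheta\delta Y_t}$. Under $\widetilde\Prob$ the clocks remain independent, and
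\[
\widetilde\Prob(E_j\le s)=e^{\vartheta y_j}(1-e^{-x_js})/Z_j\qquad(0\le s\le t).
\]
Hence $m(s)=\widetilde\E(Y_s)$ is concave on $[0,t]$, with $m(0)=0$. By Lemma \ref{weights},
\[
m(t)=\delta^{-1}\sum_j\partial_\vartheta g_\vartheta(y_j)+\delta l_n(\nu_n-1)\sim\Xi'(\vartheta)\,n\delta^\alpha,\qquad\Xi'(\vartheta)>0 .
\]
In particular, $m(s)\ge\eta m(t)$ for $s\in[\eta t,t]$.

Let $\xi_j$ be independent uniform signs. Symmetrisation, followed by Doob's inequality conditionally on the clocks, gives
\[
\widetilde\E\sup_{s\le t}|Y_s-m(s)|^2\le4\widetilde\E\sup_{s\le t}\Big|\sum_j\xi_jw_j\ind{E_j\le s}\Big|^2\le16\sum_jw_j^2p_\vartheta(y_j).
\]
Since $p_\vartheta(y)\le C(1\wedge y)$, Lemma \ref{weights}(ii) bounds the right-hand side by $Cn\delta^{\alpha-1}\ll m(t)^2$. So, with $\widetilde\Prob$-probability tending to one, $Y_t\le(1+\eta)m(t)$ and $Y$ is bounded below by $\eta m(t)/2$ on $[\eta t,t]$. On this event the free queue is busy throughout $[\eta t,t]$.

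Since $Z_j\le e^{\vartheta y_j}$, the $\widetilde\Prob$-mean of the number of arrivals in $(\eta t,t]$ is at least
\[
\sum_j(e^{-\eta y_j}-e^{-y_j})\ge\sum_j\big((1-\eta)y_j-y_j^2\big)=(1-\eta-o(1))t .
\]
Hence this number exceeds $k$ with $\widetilde\Prob$-probability tending to one. Undoing the tilt and using Proposition \ref{queue}(iii), we obtain
\[
\log\Prob(\Cm>k)\ge\big(\Xi(\vartheta)-(1+\eta)\vartheta\,\Xi'(\vartheta)-o(1)\big)n\delta^{\alpha+1}.
\]
Let $\eta\to0$ and then $\vartheta\downarrow\vartheta^*$, recalling that $\Xi'(\vartheta^*)=0$. \qed

\subsection{Proof of Theorem \ref{small1} -- small maximal components, finite third moment}
Here $b=\sqrt k$ and $N=nk^{-3/2}$. With $\sigma^2=\E(W^3)/\mu$, we must show that
\[
-\log\Prob(\Cm\le k)\sim J\mu N/\sigma .
\]
As in \cite{D}, the exploration offers many successive opportunities to find a large cluster. We compute the exact cost of missing all of them.

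We first remove the heavy vertices. Choose $\eta_n\to0$ so slowly that $\eta_n^{-3}\E(W^3\ind{W>\eta_nb})\to0$, and let $U_0=\{j:w_j\le\eta_nb\}$. By Lemma \ref{weights}(iv),
\begin{equation}\label{heavy}
\sum_{i\notin U_0}\Big(1+\frac{w_i^2}{k}\Big)\le\frac{2}{\eta_n^3b^3}\sum_{i\notin U_0}w_i^3=o(N).
\end{equation}
Lemma \ref{hub} gives $-\log\Prob(|\CC(i)|\le k)\le C(1+w_i^2/k)$ for every $i$. Let $P_0$ be the probability that all clusters of $G[U_0]$ have at most $k$ vertices. By Harris' inequality,
\[
e^{-o(N)}P_0\le\Prob(\Cm\le k)\le P_0 ,
\]
so it suffices to estimate $P_0$.

For $U\subset U_0$, we measure the distance from criticality by
\[
\beta(U)=\frac b\sigma\Big(1-\sum_{j\in U}x_jw_j\Big).
\]
By \eqref{heavy} and Lemma \ref{weights}(i) we have $\beta(U_0)\to0$, and clearly $\beta(U)\ge\beta(U_0)$. Call $U\subset U_0$ \emph{admissible} if $|U_0\setminus U|\le nk^{-1/5}$. Uniformly over admissible sets, Lemma \ref{weights}(iv) gives $x(U)\to1$ and $\sum_{j\in U}x_jw_j^2\to\sigma^2$. Also, by \eqref{psi}, for every $U\subset U_0$ and $a\in\{1,2\}$,
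\begin{equation}\label{psi2}
k\psi_U(a/b)\le-a\sigma\beta(U)+C .
\end{equation}

Fix $L\ge1$ and $\eps\in(0,1)$. For the free exploration with pool $U$, consider the following events.
\begin{itemize}
\item[$\mathcal A$:] there is no subinterval of $[0,(L+2)k]$ on which $Q>0$ and during which more than $k$ vertices arrive.
\item[$\mathcal S_1$:] every busy period starting in $[0,Lk]$ has length at most $k$ and serves at most $k$ vertices.
\item[$\mathcal S_2$:] $|V_{(L+1)k}|\le2(L+1)k$ and $\sum_{j\in V_{Lk}}w_j^2\ge(1-\eps)\sigma^2Lk$.
\end{itemize}

\begin{prop}\label{block}
The following hold uniformly over admissible $U$, with $\beta=\beta(U)$.
\begin{itemize}
\item[(i)] For fixed $M$, if $\beta\le M$ then
\[
\Prob(\mathcal A)\le e^{-L\Lambda(\beta)+o(1)}\qquad\text{and}\qquad\Prob(\mathcal S_1)\ge e^{-(L+1)\Lambda(\beta)-o(1)} .
\]
\item[(ii)] There is a constant $M_0$ such that $\Prob(\mathcal S_1^c)\le C(e^{-\sigma\beta/8}+e^{-ck})$ if $\beta\ge M_0$.
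\item[(iii)] $\Prob(\mathcal S_2^c)\le Ce^{-ck}$.
\end{itemize}
\end{prop}
\begin{proof}
(i) By compactness and the continuity of $\Lambda$, it suffices to consider a sequence of pools with $\beta(U)\to\beta\ge0$. The L\'evy process $s\mapsto X_{ks}/(\sigma b)$ has jumps at most $\eta_n/\sigma$, mean $-\beta(U)s$ and variance $(1+o(1))s$. It therefore converges in law to $B_s-\beta s$. The process $X-Y$ is non-decreasing, and
\[
\E(X_{ks}-Y_{ks})\le\sum_jw_j(x_jks)^2/2=O(k^2/n)=o(b).
\]
Moreover, $|V_{ks}|$ has mean $(1+o(1))ks$ and variance at most $ks$. By Skorokhod's representation we may thus assume that, almost surely and locally uniformly in $s$,
\[
Y_{ks}/(\sigma b)\to B_s-\beta s,\qquad|V_{ks}|/k\to s .
\]

Almost surely no excursion of the limit has length exactly $1$. Hence on $\mathcal G^c$ the reflected limit is positive on a compact subinterval of $[0,L+2]$ of length greater than $1$. So $\mathcal A$ fails for large $n$.

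On $\mathcal G$ there is $a<1$ such that the running minimum of the limit decreases over every interval $[s,s+a]$ with $s\in[0,L]$. By compactness these decrements are bounded away from zero. So, for large $n$, the server is idle at some time in every interval $[ks,k(s+a)]$, and $\mathcal S_1$ holds. Lemma \ref{BM} now gives both bounds.

(ii) Consider the grid $\frac k4\mathbb Z$. A busy period starting in $[0,Lk]$ and longer than $k/2$ covers $[t,t+k/4]$ for some grid point $t\le(L+1)k$. In that case
\[
\bar Q_t+X_{t+k/4}-X_t>0,\qquad\text{where }\bar Q_t=\sup_{s\le t}(X_t-X_s).
\]
The variable $\bar Q_t$ is independent of $X_{t+k/4}-X_t$ and has the law of $\sup_{s\le t}X_s$. For large $M_0$, \eqref{psi2} gives $\psi_U(2/b)\le0$ and $k\psi_U(1/b)\le-\sigma\beta/2$. The first inequality and Doob's inequality imply $\Prob(\bar Q_t>y)\le e^{-2y/b}$, whence $\E(e^{\bar Q_t/b})\le2$. By the second, the displayed event has probability at most $2e^{-\sigma\beta/8}$.

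A busy period of length at most $k/2$ is covered by three consecutive grid intervals. These contain more than $k$ arrivals with probability at most $e^{-ck}$. A union bound over the $O(L)$ grid points proves (ii).

(iii) By Lemma \ref{weights}(iv), there is a constant $y$ such that $\sum_{j\in V_{Lk}}w_j^2\ind{w_j\le y}$ has mean at least $(1-\eps/2)\sigma^2Lk$. Apply Chernoff's bound to this sum and to $|V_{(L+1)k}|$.
\end{proof}

\subsubsection{The upper bound on $P_0$}
Run the free exploration with pool $U_0$. Fix $M$, and let $t_M=Ml_n/(\sigma b)$. We claim that, outside an event of probability $e^{-\omega N}$ with $\omega\to\infty$, for all $t\le t_M$
\begin{equation}\label{good}
U_0\setminus V_t\text{ is admissible}\qquad\text{and}\qquad\beta(U_0\setminus V_t)\le\sigma bt/l_n+\eps .
\end{equation}
Indeed, $|V_{t_M}|\le2t_M\ll nk^{-1/5}$ except with probability $2e^{-ct_M}$, and $t_M\gg N$. Next,
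\[
\beta(U_0\setminus V_t)=\beta(U_0)+\frac{bZ_t}{\sigma l_n},\qquad\text{where }Z_t=\sum_{j\in V_t}w_j^2 .
\]
For any fixed $a>0$ we have $aw_j^2/k\le a\eta_n^2\to0$ on $U_0$, so $\log\E(e^{aZ_t/k})\le(1+o(1))a\sigma^2t/k$. Thus, for $t=O(t_M)$,
\[
\Prob\Big(Z_t>\sigma^2t+\frac{\eps\sigma l_n}{3b}\Big)\le\exp\{-(a\eps\sigma\mu/3-o(1))N\}.
\]
Apply this to the boundedly many multiples of $\eps l_n/(3\sigma b)$ up to the first one exceeding $t_M$. Since $Z$ is monotone and $a$ is arbitrary, the claim follows.

Now divide $[0,t_M]$ into blocks of length $(L+2)k$, starting at the times $t_r=r(L+2)k$, and discard the last incomplete block. During a block, the workload is at least that of the queue restarted from empty at time $t_r$ with pool $U_0\setminus V_{t_r}$. If all clusters have at most $k$ vertices, then $\mathcal A$ holds for each restarted queue.

Condition on the past at $t_r$. If \eqref{good} holds at that time, Proposition \ref{block}(i) bounds the probability of $\mathcal A$ by $\exp\{-L\Lambda(\sigma bt_r/l_n+\eps)+o(1)\}$. There are $O(N)$ blocks, and the points $\sigma bt_r/l_n$ have spacing $\sim\sigma(L+2)/(\mu N)$. Multiplying the bounds gives
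\[
\liminf_{n\to\infty}\frac{-\log P_0}{N}\ge\frac{L}{L+2}\,\frac\mu\sigma\int_0^M\Lambda(\beta+\eps)\,d\beta .
\]
The right-hand side tends to $J\mu/\sigma$ as $\eps\to0$ and $L,M\to\infty$.

\subsubsection{The lower bound on $P_0$}
We explore $G[U_0]$ in stages. A stage is a free exploration of the current pool $U$, stopped at the first time from $Lk$ onwards at which the queue is empty. It \emph{succeeds} if $\mathcal S_1\cap\mathcal S_2$ holds. We run stages as long as they succeed and $\beta(U)\le\sqrt b$.

A successful stage reveals only clusters of size at most $k$ and removes at most $2(L+1)k$ vertices. It increases $\beta(U)$ by at least
\[
\Delta=(1-\eps)\sigma Lk^{3/2}/l_n\sim(1-\eps)\sigma L/(\mu N).
\]
Hence there are $O(Nk^{1/4})$ stages. Together they remove $O(nk^{-1/4})$ vertices, so the pool stays admissible.

Fix a large $M$. By Proposition \ref{block}, a stage started with $\beta(U)=\beta$ succeeds with conditional probability at least $e^{-h(\beta)}$, where
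\[
h(\beta)=(L+1)\Lambda(\beta)+o(1)\ \text{ for }\beta\le M,\qquad h(\beta)=Ce^{-\sigma\beta/8}\ \text{ for }M<\beta\le\sqrt b ,
\]
and $C$ does not depend on $M$. The successive values $\beta_1,\beta_2,\dots$ are $\Delta$-separated, and $\Lambda$ is non-increasing. So along every possible run
\[
\sum_rh(\beta_r)\le h^*:=\Delta^{-1}\big((L+1)J+Ce^{-\sigma M/8}+o(1)\big).
\]
The indicator that no stage has failed so far, multiplied by the exponential of the sum of $h(\beta_r)$ over the stages performed, is a submartingale starting from $1$. Therefore all stages succeed with probability at least $e^{-h^*}$.

The remaining pool then has $\beta(U)>\sqrt b$. By \eqref{sub} with $\theta=1/b$ and \eqref{psi2}, each $i\in U$ satisfies $\Prob(|\CC_U(i)|>k)\le Ce^{-ck^{1/4}}$. By Harris' inequality, all clusters of $G[U]$ have at most $k$ vertices with probability at least $\exp(-Cne^{-ck^{1/4}})=e^{-o(N)}$. Thus
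\[
\limsup_{n\to\infty}\frac{-\log P_0}{N}\le\frac\mu\sigma\cdot\frac{(L+1)J+Ce^{-\sigma M/8}}{(1-\eps)L}.
\]
Let $M\to\infty$, then $L\to\infty$ and $\eps\to0$. \qed

\subsection{Proof of Theorem \ref{small2} -- small maximal components, $\tau\in(3,4)$}
By Lemma \ref{weights}(i), for every $y>0$,
\begin{equation}\label{tails}
|\{j:w_j\ge y\}|\le Cny^{-\alpha-1},\qquad\sum_{j:w_j\ge y}w_j\le Cny^{-\alpha}.
\end{equation}
Given a constant $L$, define
\[
S(u)=\sum_{i:\,u\le w_i\le k/L}f(w_i).
\]
The theorem follows from the next two propositions. In both, $\eta\in(0,1)$ is fixed, $L$ is any sufficiently large constant, and $n$ is large.

\begin{prop}\label{lowP}
We have
\[
-\log\Prob(\Cm\le k)\le(1+\eta)S(Lb)+CN+\sum_{i:\,w_i>k/L}w_i .
\]
\end{prop}

\begin{prop}\label{upP}
For all $u\in[Lb,k/L]$,
\[
\Prob(\Cm\le k)\le e^{-(1-\eta)S(u)}+2\exp\big\{-cN(u/b)^{(\alpha+1)/(\alpha-1)}\big\}.
\]
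\end{prop}

\begin{proof}[Proof of Theorem \ref{small2}]
Write $\mathcal R=-\log\Prob(\Cm\le k)$ and $N'=nk^{-\alpha-1}$, so that $(N/N')^\gamma=k$. By Lemma \ref{weights}(i), uniformly over $i$ with $w_i\ge b$,
\[
f(w_i)\sim K(N/i)^\gamma .
\]
The indices counted in $S(u)$ form an interval with endpoints
\[
(1+o(1))c_FL^{\alpha+1}N'+O(1)\qquad\text{and}\qquad(1+o(1))c_FN(b/u)^{\alpha+1}+O(1).
\]
The last sum in Proposition \ref{lowP} is $O(nk^{-\alpha})$ by \eqref{tails}, and it is empty for large $n$ if $N'\to0$. Note that $nk^{-\alpha}/N$ tends to $0$ if $\gamma<1$, equals $1$ if $\gamma=1$, and tends to $\infty$ if $\gamma>1$.

(a) Here $\gamma<1$, so $S(Lb)\asymp N$. The two propositions, with $u=Lb$, give $\mathcal R\asymp N$.

(b) Here $\gamma=1$ and $N\sim A^\varphi$. Let $D=\log(N\wedge k)=\log(N/(N'\vee1))$. Both $S(Lb)$ and $S(Db)$ are asymptotic to $KND$. For $u=Db$, the second exponent in Proposition \ref{upP} is much larger than $ND$. Since $\eta$ is arbitrary, $\mathcal R\sim KND$.

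(c) Here $\gamma>1$. Suppose first that $k\gg n^{1/(\tau-1)}$, that is, $N'\to0$. Then $S(Lb)\sim K\zeta(\gamma)N^\gamma\gg N$. In Proposition \ref{upP} take $u=w_m$ with $m$ fixed. Then $S(u)\ge(1-o(1))KN^\gamma\sum_{i\le m}i^{-\gamma}$, and the second exponent has order $N^{(\alpha+1)\gamma}\gg N^\gamma$. Letting $m\to\infty$ and $\eta\to0$, we get $\mathcal R\sim K\zeta(\gamma)N^\gamma$. Finally, $N^\gamma\sim A^{1/(\tau-3)}$.

Suppose next that $N'$ is bounded away from zero. Then $S(Lb)\le CN^\gamma(N')^{1-\gamma}=Cnk^{-\alpha}$. In Proposition \ref{upP} take $u=k/(2L)$. For large $L$, the sum $S(u)$ has order $N'$ terms, each of order $k$, and the second exponent has order $n$. Hence $\mathcal R\asymp nk^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lowP}]
Let $U_i=\{i,\dots,n\}$ and $\pi_i=\Prob(|\CC_{U_i}(i)|>k)$. Every cluster equals $\CC_{U_i}(i)$, where $i$ is its smallest label. By Harris' inequality,
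\[
\Prob(\Cm\le k)\ge\prod_i(1-\pi_i).
\]
Since $\CC_{U_i}(i)\subset\CC(i)$, Lemma \ref{hub} handles the factors with $w_i\ge Lb$. It also shows that the other factors are bounded away from zero, so that $-\log(1-\pi_i)\le C\pi_i$ for them. It remains to prove that $\sum_{i>N}\pi_i\le CN$.

Let $i>N$ and $s=i/n$. Since $N\to\infty$, Lemma \ref{weights}(i) gives
\[
1-\sum_{j\ge i}x_jw_j=1-\nu_n+\sum_{j<i}x_jw_j\ge cs^{\frac{\alpha-1}{\alpha+1}},\qquad\sum_{j\ge i}x_jw_j^2\le Cs^{\frac{\alpha-2}{\alpha+1}} .
\]
Take $\theta=\eps s^{1/(\alpha+1)}$ with $\eps$ a small constant. Then $\theta w_i\le1$, and \eqref{psi} gives $\psi_{U_i}(\theta)\le-cs^\rho$. As $ks^\rho=(i/N)^\rho$, \eqref{sub} yields
\[
\pi_i\le Ce^{-c(i/N)^\rho}+e^{-ck}.
\]
The sum over $i>N$ is at most $CN+ne^{-ck}\le CN$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upP}]
We explore the clusters of the heavy vertices one at a time, each with its own exponential tilt. Let $\eta\le1/10$. We prove the bound with $5\eta/(\alpha-1)$ in place of $\eta$, which is enough.

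Take the pool $U=\{j:w_j<u\}$. Insert the roots $i\in\mathcal H=\{i:u\le w_i\le k/L\}$ one after another, as in Proposition \ref{queue}(ii). Let $D_i$ be the set served from root $i$, and let $T$ be the final time. Then $\Prob(\Cm\le k)\le\Prob(\mathcal D)$, where
\[
\mathcal D=\{|D_i|\le k\text{ for all }i\in\mathcal H\}.
\]

The maximum defining $f(w)$ is attained at $\theta(w)=(w/(\alpha\kappa k))^{1/(\alpha-1)}$. Put
\[
\theta_0=\theta(u),\qquad\theta_i=\theta(w_i)\ge\theta_0,\qquad\lambda_i=(1+5\eta)\kappa\theta_i^\alpha .
\]
These parameters are uniformly small when $L$ is large, and
\begin{equation}\label{theta0}
n\theta_0^{\alpha+1}\asymp N(u/b)^{\frac{\alpha+1}{\alpha-1}},\qquad u\theta_0\asymp(u/b)^{\frac{\alpha}{\alpha-1}},\qquad mk\le Cn\theta_0(b/u)^{\frac{\alpha^2}{\alpha-1}},
\end{equation}
where $m=n-|U|$ and the last bound uses \eqref{tails}. The constants in \eqref{theta0} do not depend on $L$.

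\emph{Step 1: the pool is not depleted.} By \eqref{tails}, we can fix $M=M(\eta)\ge1$ such that
\begin{equation}\label{top}
\sum_{j:\,\theta_0w_j>M}x_j\le\frac\eta2\kappa\theta_0^\alpha .
\end{equation}
For large $L$ we have $u\theta_0>M$, so all vertices outside $U$ are included in this sum. Let $\eps\in(0,1)$ and put
\[
s=\eps l_n\theta_0,\qquad y_j=\theta_0w_j,\qquad Z=\sum_{j:\,y_j\le M}y_j^2\ind{E_j\le s},\qquad z=\frac\eta2\kappa l_n\theta_0^{\alpha+1}.
\]
Since $\Prob(E_j\le s)\le\eps y_j$, Lemma \ref{weights}(ii) gives $\E Z\le C\eps Mn\theta_0^{\alpha+1}$. Fix $\eps=\eps(\eta)$ so that $\E Z\le z/4$. Then $\Prob(Z\ge z)\le e^{-z/(2M^2)}$.

For large $L$ we also have $mk\le s/4$ by \eqref{theta0}, and $\E|V_s|\ge sx(U)-Cs^2/n\ge s/2$. Hence $\Prob(|V_s|\le mk)\le e^{-cs}$. The event $\mathcal E=\{Z<z,\ |V_s|>mk\}$ therefore satisfies
\begin{equation}\label{bad}
\Prob(\mathcal E^c)\le2\exp(-cn\theta_0^{\alpha+1}).
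\end{equation}

On $\mathcal D\cap\mathcal E$ at most $mk$ vertices arrive by time $T$, so $T<s$. For $t\le T$, let $O_t=([n]\setminus U)\cup V_t$ be the set of unavailable vertices. Then $|O_t|\le2mk\le s$. By the Cauchy-Schwarz inequality, $x(O_t)\le C\sqrt{s/n}\le\eta$ when $L$ is large. By \eqref{top},
\[
\Phi_{O_t}(\theta_0)\le\frac\eta2\kappa\theta_0^\alpha+\frac{Z}{l_n\theta_0}\le\eta\kappa\theta_0^\alpha .
\]
Since $\Phi_{O_t}(\theta)/\theta$ is non-increasing, $\Phi_{O_t}(\theta_i)\le\eta\kappa\theta_i^\alpha$ for every $i\in\mathcal H$.

By Lemma \ref{weights}(iii), for large $L$ and $n$ we have $\Phi_{[n]}(\theta_i)\ge\theta_i-(1+\eta)\kappa\theta_i^\alpha$ for all $i\in\mathcal H$. Combining these estimates, on $\mathcal D\cap\mathcal E$ and for $t\le T$,
\begin{align}
\sum_{j\notin O_t}x_j(1-e^{-\lambda_i-\theta_iw_j})&\ge(1-e^{-\lambda_i})(1-\eta)+e^{-\lambda_i}\big(\theta_i-(1+2\eta)\kappa\theta_i^\alpha\big)\nonumber\\
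&\ge\theta_i+(1-e^{-\lambda_i})(1-\eta-\theta_i)-(1+2\eta)\kappa\theta_i^\alpha\ \ge\ \theta_i .\label{rate}
\end{align}
The last inequality holds for large $L$, because $(1+5\eta)(1-\eta)>1+2\eta$.

\emph{Step 2: a martingale.} While $D_i$ is being served, put $h_j(t)=\lambda_i+\theta_iw_j$, and put $h_j(t)=0$ after time $T$. We take the left-continuous versions, so these processes are predictable. A pool vertex $j$ which has not yet arrived does so at rate $x_j$. Hence
\[
\mathcal M_t=\exp\Big\{-\sum_{j\in V_t}h_j(E_j)+\int_0^t\sum_{j\notin O_v}x_j(1-e^{-h_j(v)})\,dv\Big\}
\]
is an exponential martingale. It is bounded, because $T\le l_n$, so $\E(\mathcal M_T)=1$.

The service of $D_i$ lasts $w(D_i)$. On $\mathcal D\cap\mathcal E$, by \eqref{rate}, its contribution to $\log\mathcal M_T$ is at least
\[
-\lambda_i(|D_i|-1)-\theta_i(w(D_i)-w_i)+\theta_iw(D_i)\ge\theta_iw_i-\lambda_ik=\Big(1-\frac{5\eta}{\alpha-1}\Big)f(w_i).
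\]
Here we used $\kappa k\theta_i^\alpha=f(w_i)/(\alpha-1)$. By Markov's inequality,
\[
\Prob(\mathcal D\cap\mathcal E)\le\exp\Big\{-\Big(1-\frac{5\eta}{\alpha-1}\Big)S(u)\Big\}.
\]
Together with \eqref{bad} and \eqref{theta0}, this proves the proposition.
\end{proof}

\subsection{Proof of Corollary \ref{unif}}
There is $\eps>0$ such that $\Prob(\Cm>An^\rho)\le e^{-\eps A^{\alpha+1}}$ whenever $1/\eps\le A\le\eps n^{1/(\alpha+1)}$. Otherwise we could extract a sequence contradicting Theorem \ref{large}. Smaller values of $A$ are covered by increasing $C$. Larger values up to $n^{1/(\alpha+1)}$ are covered by monotonicity, after decreasing $c$, and beyond that the probability is zero.

The second bound follows in the same way, with $n^\rho$ in place of $n^{1/(\alpha+1)}$. Indeed, every rate in Theorems \ref{small1} and \ref{small2} is at least of order $A^{(\alpha+1)/\alpha}$. \qed

\subsection{Proofs of Lemmas \ref{weights}, \ref{hub} and \ref{BM}}\label{aux}
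\begin{proof}[Proof of Lemma \ref{weights}]
The function $q$ is non-increasing, and it maps the uniform law to the law of $W$. Under (H1) we have $uq(u)^3\le\E(W^3)$. Under (H2) we have $q(u)\sim(c_F/u)^{1/(\alpha+1)}$ as $u\to0$. In both cases $q(u)\le Cu^{-1/(\alpha+1)}$. For $a\in\{1,2\}$,
\[
0\le n\mu-\sum_jw_j^a\le n\int_0^{1/n}q(u)^a\,du\le Cn^{a/(\alpha+1)},
\]
and (i) follows.

Let $q_n(u)=q(\lceil nu\rceil/n)\le q(u)$, so that $\sum_jg(\theta w_j)=n\int_0^1g(\theta q_n(u))\,du$. Under (H1), $q_n\to q$ almost everywhere and $q^3$ is integrable. Domination by $Cq^3$ gives (ii), (iv) and the first part of (iii).

Under (H2), substitute $u=\theta^{\alpha+1}v$. The integrand is then bounded by $C(v^{-2/(\alpha+1)}\wedge v^{-3/(\alpha+1)})$, which is integrable on $(0,\infty)$. This gives (ii). Under the assumptions of (iii), $\theta q_n(\theta^{\alpha+1}v)\to(c_F/v)^{1/(\alpha+1)}$ for each $v>0$. Dominated convergence gives the limit $\int_0^\infty g((c_F/v)^{1/(\alpha+1)})\,dv=\mathcal L(g)$.

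Finally, let $g(y)=y(e^{-y}-1+y)$, for which $\mathcal L(g)=\mu\kappa$. Then
\[
\theta-\Phi_{[n]}(\theta)=\theta(1-\nu_n)+\frac1{\theta l_n}\sum_jg(\theta w_j),
\]
and the first term is $o(\theta^\alpha)$ by (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{hub}]
Vertex $i$ is isolated with probability at least $e^{-w_i}$, which gives the third bound. We shall prove that
\begin{equation}\label{claim}
-\log\Prob(\Sigma_w\le k-1)\le(1+o(1))f(w)\qquad\text{whenever }b\ll w\ll k .
\end{equation}
By passing to subsequences, \eqref{claim} gives the bound $(1+\eta)f(w)$ uniformly over $w\in[Lb,k/L]$, for large $L$. This is the second bound. The first follows since $\Sigma_w$ is stochastically increasing in $w$ and $f(Lb)$ is a constant.

For $\lambda>0$, the branching property gives $\E(e^{-\lambda\Sigma_w})=e^{-w\theta_\lambda}$, where $\theta_\lambda$ is a positive zero of
\[
\theta\mapsto1-e^{-\lambda}\sum_jx_je^{-\theta w_j}-\theta=(1-e^{-\lambda})(1-\theta)-e^{-\lambda}\big(\theta-\Phi_{[n]}(\theta)\big).
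\]
This function is concave and positive at $0$, so the zero is unique. Suppose that $1/k\le\lambda\ll1$. By Lemma \ref{weights}(iii), the value of the function at $a(\lambda/\kappa)^{1/\alpha}$ is $\lambda(1-a^\alpha+o(1))$ for each fixed $a>0$. Hence $\theta_\lambda\sim(\lambda/\kappa)^{1/\alpha}$.

Let $v=(w/b)^{\alpha/(\alpha-1)}$, so that $1\ll v\ll k$ and $w(v/k)^{1/\alpha}=v$. For each $y>0$,
\[
v^{-1}\log\E(e^{-yv\Sigma_w/k})\to-r(y),\qquad r(y)=(y/\kappa)^{1/\alpha}.
\]
Tilt the law of $\Sigma_w$ by $e^{-yv\Sigma_w/k}$. Markov's inequality, applied with the limits at $y\pm\eps$ for small $\eps$, shows that $\Sigma_w/k\to r'(y)$ in probability under the tilted law. If $r'(y)<1$, undoing the tilt gives
\[
\Prob(\Sigma_w\le k-1)\ge\exp\{-v(r(y)-yr'(y)+o(1))\}.
\]
As $y$ decreases to the solution of $r'(y)=1$, the quantity $r(y)-yr'(y)$ tends to $\max_y(r(y)-y)=K_0$. Since $f(w)=K_0v$, this proves \eqref{claim}.
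\end{proof}

\begin{proof}[Proof of Lemma \ref{BM}]
Multiply \eqref{Lam} by $e^{\beta^2/2}$. For a fixed value of $\Lambda$, the left-hand side then increases with $\beta$ and the right-hand side decreases. So $\Lambda$ is non-increasing, and it is smooth on $[0,\infty)$ by the implicit function theorem. Using $e^{\Lambda x}-1\ge\Lambda x$ in \eqref{Lam}, we also get $\Lambda(\beta)\le C(1+\beta)e^{-\beta^2/2}$.

The first passage times $\mathsf T_y=\inf\{s:B_s-\beta s<-y\}$ form a driftless subordinator with L\'evy measure $\Pi_\beta$, whose jumps correspond to the excursion intervals. By \eqref{Lam},
\[
e^{\Lambda(\beta)\mathsf T_y}\ind{\text{all jumps of $\mathsf T$ in $[0,y]$ are smaller than }1}
\]
is a martingale in $y$ with mean one. Stop it when $\mathsf T$ first exceeds $L$. The stopped martingale is bounded. Its final value is zero on $\mathcal G^c$, and lies in $[e^{L\Lambda(\beta)},e^{(L+1)\Lambda(\beta)}]$ on $\mathcal G$. This gives the bounds on $\Prob(\mathcal G)$.

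To compute the integral, define the strictly concave function
\[
H(z)=\frac1{\sqrt{2\pi}}\int_0^\infty\frac{1+zx-e^{zx}\ind{x\le1}}{x^{5/2}}\,dx=-\frac1{\sqrt{2\pi}}\sum_{m\ge0}\frac{z^m}{m!\,(m-3/2)} .
\]
The series shows that $H'(z_0)=0$ and $\frac32H(z)-zH'(z)=e^z/\sqrt{2\pi}$. Hence $H(z_0)=J$.

Let $z(\beta)=\Lambda(\beta)-\beta^2/2$. Since $\int_0^\infty(1-e^{-\beta^2x/2})\,\Pi_0(dx)=\beta$, equation \eqref{Lam} says that $H'(z(\beta))=\beta$. Thus $z(0)=z_0$, and the derivative of $\beta z(\beta)-H(z(\beta))$ is $z(\beta)$. It follows that
\[
\int_0^M\Lambda(\beta)\,d\beta=\frac{M^3}6+Mz(M)-H(z(M))+H(z_0).
\]
As $z\to-\infty$ we have $H(z)=-\frac13(-2z)^{3/2}+O(e^z)$. Since $M\Lambda(M)\to0$, the first three terms sum to $M^3(\frac16-\frac12+\frac13)+o(1)=o(1)$ as $M\to\infty$.
\end{proof}

\section*{Appendix}
\begin{proof}[Proof of Proposition \ref{queue}]
Serve the vertices in order of arrival. The service of vertex $i$ starts at a stopping time and lasts $w_i$. By lack of memory, each pool vertex $j$ which has not yet arrived does so during this service with probability $1-e^{-w_ix_j}=1-e^{-w_iw_j/l_n}$, independently of the other vertices and of the past. This is the conditional law of the set of unseen neighbours of $i$ in a breadth-first search of the graph, since the corresponding edges have not been examined before.

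The order of these arrivals, and the identity of the first arrival after an idle period, only determine which vertex is examined next. They can be regarded as extra randomness, independent of the unexamined edges. By induction on the number of vertices served, the queue and the search can be coupled so that the vertices in the queue are the active vertices of the search. The queue then empties exactly when the search has exhausted the clusters of its current roots. This proves (i), (ii) and (iii).
\end{proof}

\end{document}
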